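\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{A weighted decoupling estimate and integer points close to a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge3$, and let $f$ have $k$th derivative of size $\lambda$ on an interval of length $N\ge\lambda^{-(k^2-k+2)/(k^2+k)}$. We prove that the values $f(n)$ are equidistributed modulo one in all arcs of length $\delta\ge N^\e\lambda^{2/(k(k+1))}$. For such $N$, this replaces the term $N\delta^{2/(k(k-1))}$ in the theorem of Huxley and Sargos on integer points close to a curve by the optimal term $N\delta$, at the cost of $N^\e$ in the remaining term. The proof rests on a weighted form of decoupling for the moment curve. We also obtain a $k$th derivative test for mean values of exponential sums.
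\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many questions in number theory come down to counting the integer points in a thin strip around the graph of a smooth function. Often all that one knows about the function is the size of one derivative. Let $k\ge2$ and $N\ge2$ be integers, let $A\ge1$, and let $f\in C^k[0,N]$ be a real function with
\begin{equation}\label{eq:hyp}
 0<\lambda\le|f^{(k)}(x)|\le A\lambda\qquad(0\le x\le N).
\end{equation}
For an arc $I\subset\T=\R/\Z$ of length $\delta$, put
\[
 \mathcal R(I)=\#\{n\in\Z:1\le n\le N,\ f(n)\bmod 1\in I\}.
\]
Using divided differences, Huxley-Sargos \cite{HS1} proved that
\begin{equation}\label{eq:HS}
 \mathcal R(I)\lesssim N\lambda^{\frac2{k(k+1)}}+N\delta^{\frac2{k(k-1)}}
 +(\delta/\lambda)^{1/k}+1.
\end{equation}
See \cite[Chapter 5]{Bor} for an exposition and applications. The average of $\mathcal R(I)$ over all arcs of length $\delta$ is $N\delta$. So the second term has the right size when $k=2$, but is much larger than expected when $k\ge3$.

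\begin{question}\label{q}
Let $k\ge3$. Can the second term in \eqref{eq:HS} be replaced by $N\delta$? Does the asymptotic formula $\mathcal R(I)\sim N\delta$ hold once $\delta$ is somewhat larger than $\lambda^{2/(k(k+1))}$?
\end{question}

Filaseta-Trifonov \cite{FT}, Konyagin \cite{Kon} and Huxley-Sargos \cite{HS2} refined \eqref{eq:HS} under hypotheses on two consecutive derivatives. Their bounds are strong for very thin strips, but the exponent of $\delta$ in them still tends to zero as $k$ grows.

Exponential sums give the term $N\delta$, but only for wider strips. Write $S_h=\sum_{n=1}^Ne(hf(n))$. Heath-Brown \cite{HB} deduced from Vinogradov's mean value theorem that
\begin{equation}\label{eq:HB}
 |S_1|\lesssim N^{1+\e}(\lambda+N^{-1})^{\frac1{k(k-1)}}
 \qquad(k\ge3,\ N\ge\lambda^{-2/k}).
\end{equation}
When $N\ge\lambda^{-1}$, the Erd\H os--Tur\'an inequality then gives $\mathcal R(I)\sim N\delta$ for $\delta\ge N^\e\lambda^{1/(k^2-k+1)}$. For large $k$ this exponent is about half of the one in Question~\ref{q}. For $k=3$, Robert-Sargos \cite{RS} showed that one gains by estimating the sums $S_h$ on average over $h$, and applied this to lattice points. Halupczok \cite{Hal} also applied Vinogradov's mean value theorem to $\mathcal R(I)$. See \cite[Appendix]{DGW} and \cite{Wan} for the use of small cap decoupling in bounding individual sums.

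In this paper, we answer both parts of Question~\ref{q} affirmatively, up to a factor $N^\e$, for every $k\ge3$ and
\begin{equation}\label{eq:long}
 N\ge\lambda^{-\frac{k^2-k+2}{k^2+k}}.
\end{equation}
This includes all $N\ge\lambda^{-1}$. For shorter intervals our bound has an additional term, and there the question remains open.

\subsection{Integer points close to a curve}
Put
\[
 \Delta=\lambda^{\frac2{k(k+1)}}+N^{-\frac2{k^2-k+2}}.
\]
The first term is the larger one exactly when \eqref{eq:long} holds. Note that \eqref{eq:long} implies $N\ge\lambda^{-2/k}$. Here is our main theorem.

\begin{theorem}\label{thm:main}
Let $k\ge3$. Assume \eqref{eq:hyp} and $N\ge\lambda^{-2/k}$. For every $\e>0$ and every arc $I$ of length $0<\delta\le1$,
\[
 |\mathcal R(I)-N\delta|\lesssim N^{1+\e}\Bigl(\Delta
 +\delta^{\frac{k-3}{2k-2}}\lambda^{\frac1{k(k-1)}}
 +\delta^{\frac12-\frac1{k(k-1)}}N^{-\frac1{k(k-1)}}\Bigr).
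\]
\end{theorem}

\begin{corollary}\label{cor:HS}
Under the same hypotheses,
\[
 \mathcal R(I)\lesssim N\delta+N^{1+\e}\Delta .
\]
Moreover, $\mathcal R(I)=(1+o(1))N\delta$ as $N\to\infty$, uniformly for $\delta\ge N^\e\Delta$.
\end{corollary}

For example, let $k=4$ and $N\ge\lambda^{-1}$. Then the asymptotic formula holds down to $\delta=N^\e\lambda^{1/10}$, whereas \eqref{eq:HB} reaches $N^\e\lambda^{1/13}$. The term $N\delta$ cannot be improved. We do not claim that the exponent $2/(k(k+1))$ is optimal.

For long arcs, Theorem~\ref{thm:main} shows that the discrepancy obeys the bound \eqref{eq:HB} for a single exponential sum. The usual loss from the Erd\H os--Tur\'an inequality disappears.

\begin{corollary}\label{cor:disc}
Under the same hypotheses,
\[
 \sup_I\bigl|\mathcal R(I)-N|I|\bigr|
 +\Bigl|\sum_{n=1}^N\bigl(\{f(n)\}-\tfrac12\bigr)\Bigr|
 \lesssim N^{1+\e}(\lambda+N^{-1})^{\frac1{k(k-1)}}.
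\]
\end{corollary}

The next corollary concerns Piatetski-Shapiro sequences. Its exponent is $(2+o(1))c^{-2}$ for large $c$, while \eqref{eq:HB} gives $(1+o(1))c^{-2}$.

\begin{corollary}\label{cor:PS}
Fix a noninteger $c>3$ and $\e>0$. Put $k=\lceil c\rceil+1$. As $N\to\infty$,
\[
 \#\{N<n\le2N:\lfloor n^c\rfloor\equiv a\pmod q\}=(1+o(1))\frac Nq ,
\]
uniformly for all integers $a$ and $1\le q\le N^{2/(k(k+1))-\e}$.
\end{corollary}

\subsection{Mean values of exponential sums}
The same method gives a derivative test for the mean square of the sums $S_h$.

\begin{theorem}\label{thm:mean}
Let $k\ge3$. Assume \eqref{eq:hyp} and $N\ge\lambda^{-2/k}$. For $1\le H\le\Delta^{-1}$ and every $\e>0$,
\[
 \sum_{1\le h\le H}|S_h|^2\lesssim N^{2+\e}H^{\frac2{k-1}}
 (\lambda+N^{-1})^{\frac2{k(k-1)}}.
\]
\end{theorem}

For $N\ge\lambda^{-1}$, this saves a factor $H^{1-2/k}$ over applying \eqref{eq:HB} to each $S_h$.

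\subsection{Proof strategy and organization}
As in Heath-Brown's proof of \eqref{eq:HB}, we replace $f$ on windows of length $M$ by its Taylor polynomials of degree $k-1$. We show that these polynomials are well spaced, and then bound the number of well spaced polynomials that behave badly.

The gain is in the last step. Let $s=k(k-1)/2$. If a polynomial visits $I$ much more or much less often than $\delta M$ times, then one of its Weyl sums has size about $\delta M$. By Vinogradov's mean value theorem, a given Weyl sum is this large with probability at most about $(\delta^2M)^{-s}$. This ignores the fact that only about $\delta M$ points of the window come near $I$. We keep all the harmonics together, and decouple with a weight that counts those points. The probability then drops to about $(\delta M)^{-s}$.

The weighted inequality is a form of the refined decoupling of Guth-Iosevich-Ou-Wang \cite{GIOW}. See Carbery-Li-Pang-Yung \cite{CLPY} for a weighted formulation for the moment curve. Our frequencies lie on the cone over the moment curve, and we reduce to the curve by the radial localization of Pramanik-Seeger \cite{PS}. To treat $N<\lambda^{-1}$, we localize the leading coefficient and stop decoupling at an intermediate scale, where a recent estimate of Wooley \cite{Woo} takes over.

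In Section~\ref{sec:overview} we state two propositions and deduce Theorem~\ref{thm:main} from them. They are proved in Sections~\ref{sec:dec} and~\ref{sec:curve}. Section~\ref{sec:app} contains the proofs of Theorem~\ref{thm:mean} and the corollaries.

\subsection{Notations}
We write $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\Z$. Implicit constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $k$, $A$ and $\e$, and $\e$ may change from line to line. A dyadic number is one of $1,2,4,\ldots$. From now on $k\ge3$, and
\[
 d=k-1,\qquad s=\frac{d(d+1)}2=\frac{k(k-1)}2 .
\]
Thus $s\ge k$ and $\Delta=\lambda^{1/(s+k)}+N^{-1/(s+1)}$.

For $h\ge1$, put $w_h(t)=(1+h\|t\|)^{-2}$. Fix a nonzero Schwartz function $\varrho\ge0$ with $\widehat\varrho$ supported in $(-1,1)$, and let $F=(1+t^2)^{-1}*\varrho$. Then $F(t)\asymp(1+|t|)^{-2}$ and $\widehat F(\xi)=\pi e^{-2\pi|\xi|}\widehat\varrho(\xi)$. By Poisson summation,
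\begin{equation}\label{eq:F}
 F_h(t):=\sum_{n\in\Z}F(h(t+n))=\frac1h\sum_{|m|<h}\widehat F(m/h)e(mt)\asymp w_h(t).
\end{equation}

\section{Overview of the proof}\label{sec:overview}

We test the sequence $f(n)$ against trigonometric polynomials whose frequencies lie in a dyadic range. Each comes with a weight that records where it is large.

\begin{definition}\label{def}
Let $h\ge1$, and let $\psi$ be a trigonometric polynomial with frequencies in $[h/2,2h]$. We call $(\psi,w)$ a \emph{pair at scale $h$} if $w:\T\to(0,\infty)$ satisfies
\begin{equation}\label{eq:pair}
 |\psi(t)|^2\le w(t),\qquad w(t+u)\le(1+h|u|)^2w(t)\qquad(t\in\T,\ u\in\R).
\end{equation}
We call $\psi$ a \emph{bump at scale $h$} if $|\psi|\le w_h$. In that case $(\psi,w_h)$ is a pair.

The number $\kappa=1$ is \emph{admissible} for every pair. The number $\kappa=h^{-d}$ is admissible for $(\psi,w_h)$ when $\psi$ is a bump.
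\end{definition}

Let $\PP=\T^d\times\R$, with Haar measure. For $\beta=(\beta_0,\ldots,\beta_d)\in\PP$ and $x\in\Z$, the value $P_\beta(x)=\sum_{j=0}^d\beta_jx^j$ is well defined modulo one. Given a pair $(\psi,w)$, an integer $M\ge1$ and coefficients $|b_x|\le1$, define
\begin{equation}\label{eq:GCE}
 G(\beta)=\sum_{x=1}^Mb_x\psi(P_\beta(x)),\qquad
 C(\beta)=\sum_{x=1}^Mw(P_\beta(x)),\qquad
 E(\beta)=\frac{|G(\beta)|^{2s}}{C(\beta)^{s-1}} .
\end{equation}

\begin{proposition}[Weighted decoupling]\label{prop:dec}
Let $(\psi,w)$ be a pair at scale $h\le M$, and let $\kappa$ be admissible. For every $\theta\in\R$ and $\e>0$,
\[
 \int_\PP E(\beta)\Bigl(1+\frac{|\beta_d-\theta|}\kappa\Bigr)^{-2}d\beta
 \lesssim\kappa M^{1+\e}\int_\T w .
\]
\end{proposition}

Sampling this inequality at the Taylor polynomials of $f$ gives the following estimate.

\begin{proposition}\label{prop:curve}
Assume \eqref{eq:hyp} and $N\ge\lambda^{-2/k}$. Let $h$ be an integer with $1\le h\le\Delta^{-1}$, let $(\psi,w)$ be a pair at scale $h$, and let $\kappa$ be admissible. Then
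\[
 \Bigl|\sum_{n=1}^N\psi(f(n))\Bigr|\lesssim
 N^{1+\e}\biggl(h^k\Bigl(\lambda+\frac\kappa N\Bigr)\int_\T w\biggr)^{\frac1{2s}}
 \biggl(\frac1N\sum_{n=1}^Nw(f(n))\biggr)^{\frac{s-1}{2s}}
 +N^{1/2}\|\psi\|_\infty .
\]
\end{proposition}

In the rest of this section we assume Proposition~\ref{prop:curve} and its hypotheses on $f$.

\subsection{Removing the weight}
Fix a real even $\chi\in C_c^\infty((-2,2))$ with $\chi=1$ on $[-1,1]$. Put $\eta(\xi)=\chi(\xi)-\chi(2\xi)$ for $\xi>0$, and $\eta(\xi)=0$ for $\xi\le0$. Then $\eta$ is supported in $[1/2,2]$, and for dyadic $H$,
\begin{equation}\label{eq:LP}
 \sum_{\substack{h\le H\\ h\text{ dyadic}}}\eta(m/h)=\chi(m/H)\qquad(m=1,2,\ldots).
\end{equation}
If $a$ is supported in $[1/2,2]$ and $\|a\|_{C^2}\lesssim1$, then Poisson summation shows that
\begin{equation}\label{eq:bump}
 \frac1h\sum_ma(m/h)e(mt)=\sum_{n\in\Z}\check a(h(t+n))
\end{equation}
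is a bounded multiple of a bump at scale $h$. Put
\[
 \Lambda(h)=\lambda h^{s+k}+h^{s+1}/N .
\]
For $h\le\Delta^{-1}$, both terms are at most $1$.

\begin{lemma}\label{lem:bump}
Let $h\le\Delta^{-1}$ be dyadic, let $t\in\T$, and let $\psi$ be a bump at scale $h$. Then
\begin{align}
 \sum_{n=1}^Nw_h(f(n)-t)&\lesssim N^{1+\e}h^{-1},\label{eq:density}\\
 \Bigl|\sum_{n=1}^N\psi(f(n)-t)\Bigr|&\lesssim N^{1+\e}h^{-1}\Lambda(h)^{\frac1{2s}}.\label{eq:osc}
\end{align}
\end{lemma}

\begin{proof}
Subtracting a constant from $f$ preserves \eqref{eq:hyp}, so we may take $t=0$. Let $T$ be the maximum of $(h/N)\sum_nw_h(f(n))$ over dyadic $h\le\Delta^{-1}$. The term $h=1$ shows that $T\gtrsim1$.

Apply Proposition~\ref{prop:curve} with $\kappa=h^{-d}$, and use $\int w_h\lesssim1/h$. This gives
\begin{equation}\label{eq:T}
 \Bigl|\sum_n\psi(f(n))\Bigr|\lesssim N^{1+\e}h^{-1}\Lambda(h)^{\frac1{2s}}T^{1/2}.
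\end{equation}
Here we absorbed the term $N^{1/2}$. Indeed, $h^{s+1}\le N$ implies
\[
 Nh^{-1}(h^{s+1}/N)^{\frac1{2s}}\ge N^{1-\frac1{s+1}}\ge N^{1/2}.
\]

By \eqref{eq:F} and \eqref{eq:LP},
\[
 hF_h=\widehat F(0)+2\operatorname{Re}\sum_{\substack{h_1\le h\\h_1\text{ dyadic}}}h_1\psi_{h,h_1},
\]
where $\psi_{h,h_1}$ is the function \eqref{eq:bump} at scale $h_1$ with $a(\xi)=\widehat F(h_1\xi/h)\eta(\xi)$. The derivatives of $\widehat F$ are bounded on $(0,\infty)$, so $\|a\|_{C^2}\lesssim1$. Evaluate this identity at $f(n)$, sum over $n$, and apply \eqref{eq:T} at each scale $h_1$. Since $\Lambda(h_1)\le2$, we obtain $T\lesssim1+N^\e T^{1/2}$. Hence $T\lesssim N^\e$, which is \eqref{eq:density}. Substituting into \eqref{eq:T} gives \eqref{eq:osc}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We may assume $\Delta\le1$. Let $H$ be the largest dyadic number with $H\le\Delta^{-1}$, and let $t_0$ and $t_1=t_0+\delta$ be the endpoints of $I$. The kernel $k_H(t)=\sum_m\chi(m/H)e(mt)$ has mean $1$, and its $L^1$ norm on $\{\|t\|\ge r\}$ is $O((1+Hr)^{-2})$. Hence
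\[
 |\mathbf 1_I(t)-\mathbf 1_I*k_H(t)|\lesssim w_H(t-t_0)+w_H(t-t_1).
\]
By \eqref{eq:density}, replacing $\mathbf 1_I$ by $\mathbf 1_I*k_H$ changes $\mathcal R(I)$ by $O(N^{1+\e}\Delta)$.

By \eqref{eq:LP},
\[
 \mathbf 1_I*k_H=\delta+2\operatorname{Re}\sum_{\substack{h\le H\\h\text{ dyadic}}}g_h,
 \qquad g_h(t)=\int_I\sum_m\eta(m/h)e(m(t-u))\,du .
\]
Let $\psi_h$ and $\Psi_h$ be the functions \eqref{eq:bump} with $a(\xi)=\eta(\xi)$ and $a(\xi)=\eta(\xi)/(2\pi i\xi)$, respectively. Then
\[
 g_h(t)=h\int_I\psi_h(t-u)\,du=\Psi_h(t-t_0)-\Psi_h(t-t_1).
\]
Applying \eqref{eq:osc} to each of these two expressions gives
\[
 \Bigl|\sum_ng_h(f(n))\Bigr|\lesssim N^{1+\e}\min\{\delta,h^{-1}\}\Lambda(h)^{\frac1{2s}}.
\]
The function $\Lambda(h)$ is increasing. Since $s\ge k$, the function $h^{-2s}\Lambda(h)$ is nonincreasing. So the right hand side is largest at $h=1/\delta$. Summing over $h$, we obtain
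\begin{equation}\label{eq:final}
 |\mathcal R(I)-N\delta|\lesssim N^{1+\e}\Bigl(\Delta
 +\delta^{1-\frac{s+k}{2s}}\lambda^{\frac1{2s}}
 +\delta^{1-\frac{s+1}{2s}}N^{-\frac1{2s}}\Bigr).
\end{equation}
Since $2s=k(k-1)$, this is the asserted bound. \qed

\section{Proof of Proposition~\ref{prop:dec}}\label{sec:dec}

\subsection{Key inequalities}
We use two known results. The first is decoupling for the moment curve $\gamma(t)=(t,t^2,\ldots,t^d)$. It is due to Bourgain-Demeter \cite{BD} for $d=2$ and to Bourgain-Demeter-Guth \cite{BDG} in general; see also \cite{GLYZ}. We state it after dilation by $K^d$.

\begin{lemma}\label{lem:BDG}
Let $K\ge1$ be an integer and let $B\ge1$. For $1\le\nu\le K$, let $\phi_\nu\in L^{2s}(\R^d)$ have Fourier support in the $B$ neighborhood of $K^d\gamma([\frac{\nu-1}K,\frac\nu K])$. Then
\[
 \Bigl\|\sum_\nu\phi_\nu\Bigr\|_{2s}\lesssim_{B}K^\e\Bigl(\sum_\nu\|\phi_\nu\|_{2s}^2\Bigr)^{1/2}.
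\]
\end{lemma}

For $\alpha\in\T^d$, write $Q_\alpha(x)=\alpha_0+\alpha_1x+\cdots+\alpha_{d-1}x^{d-1}$. The second result is \cite[Lemma 2.1]{Woo}, applied to the polynomials $1,x,\ldots,x^{d-1}$.

\begin{lemma}\label{lem:Woo}
For every integer $X\ge1$,
\[
 \int_{\T^d}\biggl(\sum_{x=1}^X\Bigl|\sum_{m=1}^Xe(mQ_\alpha(x))\Bigr|^2\biggr)^sd\alpha\lesssim X^{2s+\e}.
\]
\end{lemma}

We need the following consequence of Lemma~\ref{lem:Woo}.

\begin{lemma}\label{lem:short}
Let $h\ge1$, and let $J$ be a set of $L\le h^{(d-1)/d}$ consecutive integers. For arbitrary real numbers $\xi_x$,
\[
 \int_{\T^d}\Bigl(\sum_{x\in J}w_h(Q_\alpha(x)+\xi_x)\Bigr)^{s+1}d\alpha\lesssim h^\e\frac Lh .
\]
\end{lemma}

\begin{proof}
Translating $x$ by an integer induces a measure preserving automorphism of $\T^d$. So we may take $J=\{1,\ldots,L\}$. Put $r=s+1$. For $\mathbf x\in J^r$, consider the lattice
\[
 \Gamma_{\mathbf x}=\Bigl\{\mathbf m\in\Z^r:\sum_{i=1}^rm_ix_i^j=0\text{ for }0\le j<d\Bigr\},
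\]
and let $n_{\mathbf x}(Y)$ be the number of its points in $[-Y,Y]^r$. Replace $w_h$ by $F_h$, expand the power, and use orthogonality. By \eqref{eq:F}, the integral is
\begin{equation}\label{eq:lattice}
 \lesssim h^{-r}\sum_{\mathbf x\in J^r}n_{\mathbf x}(h).
\end{equation}

Suppose that $\mathbf x$ has exactly $j<d$ distinct entries. Then $\Gamma_{\mathbf x}$ has rank $r-j$, so $n_{\mathbf x}(h)\lesssim h^{r-j}$. There are $O(L^j)$ such $\mathbf x$. Their contribution to \eqref{eq:lattice} is $O((L/h)^j)=O(L/h)$.

For the remaining $\mathbf x$, the lattice $\Gamma_{\mathbf x}$ has rank $r-d$. Inside its real span, the section of $[-h,h]^r$ is covered by $O((h/L)^{r-d})$ translates of the section of $[-L/2,L/2]^r$. Each translate contains at most $n_{\mathbf x}(L)$ lattice points. Hence
\[
 n_{\mathbf x}(h)\lesssim(h/L)^{r-d}n_{\mathbf x}(L).
\]
Now take $X=2L$ in Lemma~\ref{lem:Woo}. The sum in parentheses there is at most $X^3$, so its $r$th moment is $O(L^{2s+3+\e})$. By orthogonality, this moment equals
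\[
 \sum_{\mathbf x\in\{1,\ldots,X\}^r}\ \sum_{\mathbf m\in\Gamma_{\mathbf x}}\ \prod_{i=1}^r(X-|m_i|)_+
 \ \ge\ L^r\sum_{\mathbf x\in J^r}n_{\mathbf x}(L).
\]
Thus $\sum_{\mathbf x\in J^r}n_{\mathbf x}(L)\lesssim L^{s+2+\e}$. The remaining $\mathbf x$ therefore contribute $O((L/h)^dL^{1+\e})$ to \eqref{eq:lattice}. This is $O(h^\e L/h)$, because $L^d\le h^{d-1}$.
\end{proof}

\subsection{Radial localization}
Fix a small $\tau>0$. Implicit constants may now depend on $\tau$, but exponents written as $O(1)$ depend only on $k$. Put
\[
 K=\lceil2M^\tau\rceil,\qquad h'=hK^{-d},\qquad
 \omega(\beta)=\Bigl(1+\frac{|\beta_d-\theta|}\kappa\Bigr)^{-2}.
\]
We enlarge $w$ to $\widetilde w(t)=\sup_{u\in\R}w(t+u)(1+h'|u|)^{-2}$. By \eqref{eq:pair},
\begin{equation}\label{eq:wtilde}
 w\le\widetilde w\le K^{2d}w,\qquad
 \widetilde w(t+u)\le(1+h'|u|)^2\widetilde w(t).
\end{equation}

Fix $\chi_0\in C_c^\infty((-1,1))$ with $\sum_{a\in\Z}\chi_0(\xi-a)=1$. Let $\psi_a$ have Fourier coefficients $\widehat\psi(m)\chi_0(m/h'-a)$. Then $\psi=\sum_a\psi_a$, with $O(K^d)$ nonzero terms. The frequencies of a nonzero $\psi_a$ lie within $h'$ of $h_a:=ah'\in[h/4,3h]$. Also
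\[
 |\psi_a(t)|\le\int_\R|\psi(t-u)|\,h'|\check\chi_0(h'u)|\,du .
\]
Since $1+h|u|\le K^d(1+h'|u|)$, it follows that
\begin{equation}\label{eq:psia}
 |\psi_a|\lesssim K^dw^{1/2},\qquad\text{and}\qquad
 |\psi_a|\lesssim K^{2d}w_h\ \text{ if $\psi$ is a bump}.
\end{equation}

Fix $a$. For an interval $J=(x_0,x_0+L]\subset(0,M]$ with $L\ge1$, define
\[
 G_J(\beta)=\sum_{x\in J\cap\Z}b_x\psi_a(P_\beta(x)),\qquad
 C_J(\beta)=\sum_{x\in J\cap\Z}\widetilde w(P_\beta(x)),
\]
and
\[
 \Phi_J=|G_J|^{2s}C_J^{1-s}\omega,\qquad Y(J)=\int_\PP\Phi_J .
\]
By the triangle inequality and \eqref{eq:wtilde}, it suffices to prove, for each $a$, that
\begin{equation}\label{eq:goal}
 Y((0,M])\lesssim M^{O(\tau)}\kappa M\int_\T w .
\end{equation}

\subsection{One decoupling step}
Put $L_0=1$ if $\kappa=1$, and $L_0=h^{(d-1)/d}$ otherwise. In both cases, $1\le L_0\le M$ and $h^{-1}L_0^{-d}\le\kappa$.

\begin{lemma}\label{lem:step}
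Let $J=(x_0,x_0+L]\subset(0,M]$ with $L\ge KL_0$. Divide $J$ into consecutive intervals $J_1,\ldots,J_K$ of equal length. Then
\[
 Y(J)\lesssim K^\tau\sum_{\nu=1}^KY(J_\nu).
\]
\end{lemma}

\begin{proof}
For $z\in\R^d$, consider the polynomial
\[
 v_z(x)=\frac{K^d}{h_a}\sum_{j=1}^dz_j\Bigl(\frac{x-x_0}L\Bigr)^j .
\]
We identify it with its coefficient vector in $\PP$. For $x\in J$ we have $|v_z(x)|\lesssim|z|/h'$. The leading coefficient of $v_z$ is $O(|z|K^dh^{-1}L^{-d})=O(\kappa|z|)$. Hence, by \eqref{eq:wtilde}, if $U$ is any of the functions $\omega$, $C_J$, $C_{J_\nu}$, then
\begin{equation}\label{eq:slow}
 (1+|z|)^{-2}\lesssim\frac{U(\beta+v_z)}{U(\beta)}\lesssim(1+|z|)^2 .
\end{equation}

Fix $\beta$. The function $z\mapsto G_{J_\nu}(\beta+v_z)$ is an exponential sum with frequencies
\[
 \frac m{h_a}K^d\gamma(t),\qquad\text{where}\quad
 \frac{\nu-1}K<t\le\frac\nu K,\quad\Bigl|\frac m{h_a}-1\Bigr|\le4K^{-d}.
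\]
These lie within $O(1)$ of $K^d\gamma(t)$. Let $\Omega$ be the convolution of $(1+|z|)^{-2}$ with a nonzero, nonnegative Schwartz function whose Fourier transform is supported in the unit ball. Then $\Omega(z)\asymp(1+|z|)^{-2}$. Lemma~\ref{lem:BDG}, applied to $\phi_\nu(z)=G_{J_\nu}(\beta+v_z)\Omega(z)$, gives
\[
 \int_{|z|\le1}|G_J(\beta+v_z)|^{2s}dz\lesssim K^\tau\Bigl(\sum_\nu\|\phi_\nu\|_{2s}^2\Bigr)^s .
\]
Since $C_J=\sum_\nu C_{J_\nu}$, H\"older's inequality gives
\[
 \Bigl(\sum_\nu\|\phi_\nu\|_{2s}^2\Bigr)^s\le
 C_J(\beta)^{s-1}\sum_\nu\frac{\|\phi_\nu\|_{2s}^{2s}}{C_{J_\nu}(\beta)^{s-1}} .
\]
Combine these inequalities and multiply by $C_J(\beta)^{1-s}\omega(\beta)$. Then use \eqref{eq:slow} to move the weights from $\beta$ to $\beta+v_z$. On the right this costs $(1+|z|)^{2s}$, while $\Omega^{2s}\lesssim(1+|z|)^{-4s}$. We obtain
\[
 \int_{|z|\le1}\Phi_J(\beta+v_z)\,dz\lesssim
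 K^\tau\sum_\nu\int_{\R^d}\Phi_{J_\nu}(\beta+v_z)(1+|z|)^{-2s}dz .
\]
Integrate over $\beta\in\PP$. Haar measure is translation invariant and $2s>d$, so the lemma follows.
\end{proof}

\subsection{Termination of the iteration}
Starting from $(0,M]$, apply Lemma~\ref{lem:step} until the intervals have length $L\in[L_0,KL_0)$. The number $n$ of steps satisfies $K^n\le M$, so $n\le1/\tau$. Therefore
\begin{equation}\label{eq:iterated}
 Y((0,M])\lesssim M^\tau\sum_JY(J),
\end{equation}
where the sum is over the $M/L$ final intervals. Each of them contains at most $2L$ integers.

\subsubsection*{Case 1: $\kappa=1$}
Here $L<K$. By \eqref{eq:psia} and Cauchy--Schwarz, $|G_J|^2\lesssim K^{2d+1}C_J$. Integrating first in $\beta_0$, we get
\[
 Y(J)\lesssim K^{O(1)}\int_\PP C_J\,\omega\lesssim K^{O(1)}L\int_\T w .
\]

\subsubsection*{Case 2: $\kappa=h^{-d}$, $\psi$ is a bump, and $w=w_h$}
Put $B_J(\beta)=\sum_{x\in J\cap\Z}w_h(P_\beta(x))$. By \eqref{eq:psia} and \eqref{eq:wtilde}, we have $|G_J|\lesssim K^{2d}B_J$ and $C_J\ge B_J$. Thus
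\[
 Y(J)\lesssim K^{O(1)}\int_\PP B_J^{s+1}\omega .
\]
Split $J\cap\Z$ into $O(K)$ sets of at most $L_0$ consecutive integers. For each fixed $\beta_d$, apply Lemma~\ref{lem:short} to each set with $\xi_x=\beta_dx^d$. The integral of $\omega$ in $\beta_d$ is $2\kappa$, and $\int w_h\asymp1/h$. Hence
\[
 Y(J)\lesssim K^{O(1)}h^\tau\kappa L\int_\T w .
\]

Since $h\le M$ and $K\lesssim M^\tau$, in both cases \eqref{eq:iterated} gives \eqref{eq:goal}. Taking $\tau$ small in terms of $\e$ proves Proposition~\ref{prop:dec}. \qed

\section{Proof of Proposition~\ref{prop:curve}}\label{sec:curve}

Put $M=\lfloor(h\lambda)^{-1/k}\rfloor$. Since $\lambda\le h^{-s-k}$ and $N\ge\lambda^{-2/k}$, we have
\begin{equation}\label{eq:M}
 h\le M\le N^{1/2},\qquad2^{-k}\le h\lambda M^k\le1 .
\end{equation}
Put $\beta_j(y)=f^{(j)}(y)/j!$, and let $P_y(x)=\sum_{j=0}^d\beta_j(y)x^j$ be the Taylor polynomial of $f$ at $y$. Write $\beta(y)$ for the corresponding point of $\PP$. In all sums below, $y$ runs over the integers in $[0,N-M]$.

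\subsection{Reduction to Taylor polynomials}
All but $O(M)$ of the integers $n\in[1,N]$ have exactly $M$ representations $n=y+x$ with $1\le x\le M$. Hence
\begin{equation}\label{eq:windows}
 \sum_{n=1}^N\psi(f(n))=\frac1M\sum_y\sum_{x=1}^M\psi(f(y+x))+O(M\|\psi\|_\infty).
\end{equation}
Write $f(y+x)=P_y(x)+(A/h)\rho_y(x)$. By Taylor's theorem and \eqref{eq:M}, we have $|\rho_y|\le1$ and $|\rho_y'|\le1/M$ on $[0,M]$.

Fix a Schwartz function $\varphi$ with $\widehat\varphi=1$ on $[-2,2]$, and put $C_0=\int(1+|u|)^2|\varphi'(u)|\,du$. Then
\begin{equation}\label{eq:reproduce}
 \psi(t)=\int_\R\psi(t-u/h)\varphi(u)\,du,\qquad
 \psi'(t)=h\int_\R\psi(t-u/h)\varphi'(u)\,du .
\end{equation}
So $(\psi'/(C_0h),w)$ is again a pair at scale $h$, and $\psi'/(C_0h)$ is a bump if $\psi$ is. By induction, the same holds for $\psi_{(j)}=(C_0h)^{-j}\psi^{(j)}$. Since $\psi$ is entire,
\[
 \psi(f(y+x))=\sum_{j\ge0}\frac{(C_0A)^j}{j!}\rho_y(x)^j\psi_{(j)}(P_y(x)).
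\]
Put $G_{j,u}(\beta)=\sum_{x=1}^u\psi_{(j)}(P_\beta(x))$. Partial summation gives
\[
 \Bigl|\sum_{x=1}^M\rho_y(x)^j\psi_{(j)}(P_y(x))\Bigr|
 \le|G_{j,M}(\beta(y))|+\frac jM\sum_{u=1}^{M-1}|G_{j,u}(\beta(y))| .
\]
Each $G_{j,u}$ has the form \eqref{eq:GCE}, with the same $w$ and the same admissible $\kappa$. Put $W=\sum_{n=1}^Nw(f(n))$. By \eqref{eq:windows}, it suffices to prove that every such $G$ satisfies
\begin{equation}\label{eq:reduced}
 \sum_y|G(\beta(y))|\lesssim MN^{1+\e}
 \biggl(h^k\Bigl(\lambda+\frac\kappa N\Bigr)\int_\T w\biggr)^{\frac1{2s}}
 \Bigl(\frac WN\Bigr)^{\frac{s-1}{2s}} .
\end{equation}

\subsection{Spacing of the Taylor polynomials}
Say that $y$ and $y'$ are \emph{neighbors} if
\[
 |\beta_d(y)-\beta_d(y')|\le h^{-1}M^{-d},\qquad
 \|\beta_{d-1}(y)-\beta_{d-1}(y')\|\le h^{-1}M^{1-d}.
\]
Let $m(y)\ge1$ be the number of neighbors of $y$, including $y$ itself. The following count is modeled on the one in \cite{HB}.

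\begin{lemma}\label{lem:spacing}
We have $\sum_ym(y)\lesssim N\log N$.
\end{lemma}

\begin{proof}
Suppose that $y$ and $y+u$ are neighbors, with $u\ge1$. The first condition, together with \eqref{eq:hyp} and \eqref{eq:M}, gives $u\lesssim M$.

Fix $u$, and put $g(y)=\beta_{d-1}(y+u)-\beta_{d-1}(y)$. By \eqref{eq:hyp}, $g$ is monotone and $|g'|\asymp u\lambda$. The second condition says that $\|g(y)\|\le h^{-1}M^{1-d}$. This bound is at most $1$, and is $O(\lambda M^2)$ by \eqref{eq:M}. So $y$ lies in one of $O(1+Nu\lambda)$ intervals of length $O(M^2/u)$. Since $M^2/u\gtrsim1$, we obtain
\[
 \sum_ym(y)\lesssim N+\sum_{1\le u\lesssim M}(1+Nu\lambda)\frac{M^2}u
 \lesssim N+M^2\log N+N\lambda M^3 .
\]
Finally, $M^2\le N$ and $\lambda M^3\le\lambda M^k\le1$.
\end{proof}

\subsection{Sampling the weighted inequality}

\begin{lemma}\label{lem:sample}
With $E$ as in \eqref{eq:GCE},
\[
 \sum_y\frac{E(\beta(y))}{m(y)}\lesssim(\kappa+N\lambda)h^kM^{s+1+\e}\int_\T w .
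\]
\end{lemma}

\begin{proof}
For $z=(z_0,\ldots,z_d)\in\R^{d+1}$, put $v_z=(z_jh^{-1}M^{-j})_{0\le j\le d}$. The function $z\mapsto G(\beta+v_z)$ has frequencies in $[0,2]^{d+1}$. So $G(\beta)$ is its integral against a fixed Schwartz function. Also, \eqref{eq:pair} gives $C(\beta+v_z)\lesssim(1+|z|)^2C(\beta)$. By H\"older's inequality,
\begin{equation}\label{eq:submean}
 E(\beta)\lesssim\sum_{\ell\in\Z^{d+1}}(1+|\ell|)^{-d-4}
 \int_{\ell+[0,1)^{d+1}}E(\beta+v_z)\,dz .
\end{equation}

The values $\beta_d(y)$ lie in an interval of length at most $AN\lambda$. We may therefore divide the integers $y$ into $O(1+N\lambda/\kappa)$ classes, so that in each class $|\beta_d(y)-\theta|\le\kappa$ for some $\theta$. Fix a class $\mathcal Y$ and a point $\ell\in\Z^{d+1}$. For $y\in\mathcal Y$, let
\[
 D_y=\{\beta(y)+v_z:z\in\ell+[0,1)^{d+1}\}\subset\PP .
\]
The map $z\mapsto\beta(y)+v_z$ is injective on this cube, and has Jacobian $h^{-k}M^{-s}$.

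If $D_y$ meets $D_{y'}$, then $y$ and $y'$ are neighbors. So if a point lies in exactly $j$ of the sets $D_y$, then $m(y)\ge j$ for each of them. Hence
\[
 \sum_{y\in\mathcal Y}\frac{\mathbf 1_{D_y}}{m(y)}\le1 .
\]
Moreover, $h^{-1}M^{-d}\le h^{-d}\le\kappa$, so $|\beta_d-\theta|\lesssim\kappa(1+|\ell|)$ on every $D_y$. Proposition~\ref{prop:dec} now gives
\[
 \sum_{y\in\mathcal Y}\frac1{m(y)}\int_{\ell+[0,1)^{d+1}}E(\beta(y)+v_z)\,dz
 \lesssim h^kM^s(1+|\ell|)^2\,\kappa M^{1+\e}\int_\T w .
\]
Substitute this into \eqref{eq:submean}, and sum over $\ell$ and over the classes.
\end{proof}

\subsection{Completion of the proof}
Since $|f(y+x)-P_y(x)|\le A/h$, \eqref{eq:pair} gives
\[
 \sum_yC(\beta(y))\lesssim\sum_y\sum_{x=1}^Mw(f(y+x))\le MW .
\]
We have $|G|=E^{1/(2s)}C^{(s-1)/(2s)}$. H\"older's inequality with four factors therefore yields
\[
 \Bigl(\sum_y|G(\beta(y))|\Bigr)^{2s}\le
 \Bigl(\sum_y\frac{E(\beta(y))}{m(y)}\Bigr)\Bigl(\sum_ym(y)\Bigr)
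 \Bigl(\sum_yC(\beta(y))\Bigr)^{s-1}N^{s-1}.
\]
By Lemmas~\ref{lem:spacing} and~\ref{lem:sample}, the right hand side is
\[
 \lesssim N^\e(\kappa+N\lambda)h^kM^{2s}N^sW^{s-1}\int_\T w .
\]
Taking the $2s$th root gives \eqref{eq:reduced}. This proves Proposition~\ref{prop:curve}, and with it Theorem~\ref{thm:main}. \qed

\section{Applications}\label{sec:app}

\subsection{Proof of Theorem~\ref{thm:mean}}
Let $h\le H$ be dyadic, and put $X^2=\sum_{h\le m<2h}|S_m|^2$. We may assume $X>0$. Define
\[
 \psi(t)=\frac1X\sum_{h\le m<2h}\overline{S_m}\,e(mt),\qquad
 w(t)=C_1\int_\R|\psi(t-u)|^2\frac{h\,du}{(1+h|u|)^2}.
\]
Then $\sum_n\psi(f(n))=X$, $\|\psi\|_2=1$ and $\|\psi\|_\infty\le h^{1/2}$. If the absolute constant $C_1$ is large enough, \eqref{eq:reproduce} and Cauchy--Schwarz give $|\psi|^2\le w$. The second inequality in \eqref{eq:pair} holds because it holds for the kernel. So $(\psi,w)$ is a pair at scale $h$, and $\int w\lesssim1$. By \eqref{eq:density},
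\[
 \sum_nw(f(n))\lesssim h\int_\T|\psi(t)|^2\sum_nw_h(f(n)-t)\,dt\lesssim N^{1+\e}.
\]
Proposition~\ref{prop:curve} with $\kappa=1$ now gives
\[
 X\lesssim N^{1+\e}\bigl(h^k(\lambda+N^{-1})\bigr)^{\frac1{2s}}+(Nh)^{1/2}.
\]
The last term can be dropped, since $h\le N^{1/(s+1)}\le N^{1/4}$ and $N^{1-1/(2s)}\ge N^{5/6}$. Square and sum over dyadic $h\le H$. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:HS}]
We have $\lambda\le\Delta^{s+k}$ and $N^{-1}\le\Delta^{s+1}$. So each of the last two terms in \eqref{eq:final} is at most $\delta^{1-\vartheta}\Delta^\vartheta$ for some $\vartheta\in[1/2,1]$. Hence
\[
 |\mathcal R(I)-N\delta|\lesssim N^{1+\e}\bigl(\Delta+\sqrt{\delta\Delta}\bigr).
\]
The upper bound follows from $N^\e\sqrt{\delta\Delta}\le\delta+N^{2\e}\Delta$. For the asymptotic formula, use the displayed bound with $\e/4$ in place of $\e$.
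\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:disc}]
We may assume $\lambda\le1$. Then $\Delta\lesssim(\lambda+N^{-1})^{1/(2s)}$, and the powers of $\delta$ in \eqref{eq:final} are nonnegative. This bounds the first term. For the second, use the identity
\[
 \sum_{n=1}^N\bigl(\{f(n)\}-\tfrac12\bigr)=-\int_0^1\bigl(\mathcal R([0,u))-Nu\bigr)\,du .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:PS}]
Here constants may depend on $c$. Take $f(x)=(N+x)^c/q$. For $0\le a<q$, we have $\lfloor(N+n)^c\rfloor\equiv a\pmod q$ exactly when $f(n)\bmod1$ lies in $[a/q,(a+1)/q)$.

Since $c$ is not an integer and $1<k-c<2$, \eqref{eq:hyp} holds with $A=4$ and $\lambda\asymp N^{c-k}/q$. As $k\ge5$ and $q\le N^{1/15}$, we have
\[
 N^{-2-1/15}\lesssim\lambda\lesssim N^{-1}.
\]
So $N\ge\lambda^{-2/k}$ for large $N$, and $\Delta\lesssim N^{-2/(k(k+1))}$. Apply Corollary~\ref{cor:HS} with $\delta=1/q$ and with $\e/2$ in place of $\e$.
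\end{proof}

\end{document}
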